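# A short proof of local well-posedness for Schrödinger and wave equations with partially regular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh, Lee and Seo proved that subcritical nonlinear Schrödinger and wave equations can be solved when the extra regularity of the data lies in only one or two variables. We give a short proof of their two well-posedness theorems and of their mixed-norm Strichartz estimate, each in its full range. It uses no stationary phase, no Littlewood–Paley theorem, no fractional chain rule and no Christ–Kiselev lemma. The linear theory comes from the Gaussian kernel. The nonlinear theory comes from one Hölder inequality and translation invariance.

## 1. Introduction

### The theorems

Write $(x,y)\in\mathbb R^d\times\mathbb R^k=\mathbb R^N$, with $k\ge1$ and $d\ge0$; here $\mathbb R^0$ is a point of mass one. Put $D=\sqrt{-\Delta}$ and $\Lambda=\sqrt{1-\Delta_y}$. For $2\le\rho\le r\le\infty$ and $\sigma\in\{1,2\}$, set

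$$E=L^r_xL^\rho_y,\qquad E'=L^{r'}_xL^{\rho'}_y,$$

$$a=\frac12-\frac1r,\qquad b=\frac12-\frac1\rho,\qquad \gamma=da+kb,\qquad \beta=\gamma-(2-\sigma)a .$$

Call $(q,r,\rho)$ *admissible of order $\nu$* if

$$2<q\le\infty,\qquad 2\le\rho\le r<\infty,\qquad \frac2q\le\beta,\qquad \nu=\gamma-\frac\sigma q .$$

These conditions force $0\le\nu<N/2$.

**Theorem A.** *If $(q,r,\rho)$ is admissible of order $\nu$, then*

$$\|e^{itD^\sigma}f\|_{L^q(\mathbb R;E)}\lesssim\|f\|_{\dot H^\nu}.$$

Let $p>1$, and let $F:\mathbb C\to\mathbb C$ satisfy

$$F(0)=0,\qquad |F(u)-F(v)|\lesssim(|u|+|v|)^{p-1}|u-v|. \tag{1}$$

Let $1\le k<N$ and $0<\alpha\le\min(1,k/2)$. We consider two Cauchy problems.

**(S)** $i\partial_tu+\Delta u=F(u)$ with $u(0)=f$. Here $\sigma=2$, $\nu=0$, and we assume

$$(N-2\alpha)(p-1)<4,\qquad \Lambda^\alpha f\in L^2 .$$

**(W)** $\partial_t^2u-\Delta u=F(u)$ with $(u,\partial_tu)(0)=(f,g)$. Here $\sigma=1$, $\nu=\frac12$, and we assume

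$$(N-1)(p-1)>2,\qquad (N-1-2\alpha)(p-1)<4,\qquad (\Lambda^\alpha f,\Lambda^\alpha g)\in\dot H^{1/2}\times\dot H^{-1/2}.$$

As in [KLS], a solution means a solution of the Duhamel equation.

**Theorem B.** *In both cases there is a time $T>0$, depending on the data only through their norm, and a unique solution $u$ such that*

$$\Lambda^\alpha u\in C([0,T];\dot H^\nu)\cap L^q([0,T];L^r_xL^\rho_y)\quad\text{for all }(q,r,\rho)\text{ admissible of order }\nu. \tag{2}$$

### Previous results and what is new

These results are due to Koh, Lee and Seo [KLS], who write $\tilde r$ for $\rho$.

- Their Theorem 1.1 is case (S) with $k=2$ and $\alpha=s$.
- Their Theorem 1.2 is case (W) with $k=1$ and $\alpha=s-\frac12$.
- Their Theorem 1.3 is Theorem A.

The triples in (2) are exactly their classes $\mathbb A_S(N,k)$ and $\mathbb A_W(N,k)$. Their assumptions $F\in C^1$, $|F(u)|\lesssim|u|^p$ and $|u||F'(u)|\sim|F(u)|$ imply (1). We allow other values of $k$ because this costs nothing.

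The simplest earlier proof I know is the original one. The later extensions to higher-order equations [KMSS] and to the torus [BCM] also rely on the mixed-norm Littlewood–Paley theorem and the fractional chain rule.

What is new here is the proof. It differs from that of [KLS] as follows.

| Step | In [KLS] | Here |
|---|---|---|
| Dispersion | Stationary phase, with full and partial Hessian ranks | The Gaussian kernel and one scalar integral |
| Summing frequencies | Littlewood–Paley theorem in mixed norms | Hölder's inequality applied to $u^2$ |
| Nonlinear estimates | A difference estimate and the fractional chain rule | The difference estimate alone |
| Fixed point | One for each equation, in all Strichartz norms | One for both equations, in one Lebesgue norm |
| Remaining Strichartz norms | Christ–Kiselev lemma | Step functions on a uniform grid |

The individual devices have precedents. It is remarked in [KLS] that the explicit kernel avoids frequency localization when $\sigma=2$. Our double use of Minkowski's inequality is the one behind the mixed-norm Hausdorff–Young inequality [BP]. Subordination is used for wave equations in [MS, DPR], and the complex-time Poisson semigroup in [AZ]. The $TT^*$ method is classical [GV], and gaining summability by perturbing exponents is familiar from [KT].

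Contraction in a derivative-free metric is Kato's idea [K], and finite differences are used for the nonlinearity in [CW]. Deriving regularity from stability under translations is standard for conservation laws. Our last step is an easy case of the idea behind [CK] and the embedding $V^2\subset U^q$ of [KoT].

### Tools

We use the inequalities of Hölder, Minkowski and Young, Plancherel's theorem, the contraction principle, and four classical facts. The first three are also used in [KLS].

1. **Riesz–Thorin, including mixed norms** [BP]. Suppose a linear operator has norms $M_0$ and $M_1$ between two pairs of mixed Lebesgue spaces with exponents in $[1,\infty]$. Then it has norm at most $M_0^{1-\theta}M_1^\theta$ between the spaces whose reciprocal exponents are the corresponding convex combinations.

2. **Hardy–Littlewood–Sobolev on the line** [S, Ch. V]. For $2<q\le\infty$, convolution with $|t|^{-2/q}$ maps $L^{q'}(\mathbb R)$ to $L^q(\mathbb R)$. The case $q=\infty$ is trivial.

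3. **Subcritical Sobolev embedding** [S, Ch. V]. On $\mathbb R^k$, $\|v\|_m\lesssim\|\Lambda^\alpha v\|_\rho$ if $1<\rho\le m<\infty$ and $k(1/\rho-1/m)<\alpha$.

4. **The subordination integral** [S, Ch. III, §2]. For $\omega\ge0$,
$$e^{-\omega}=\frac1{2\sqrt\pi}\int_0^\infty e^{-1/(4\mu)}e^{-\mu\omega^2}\mu^{-3/2}\,d\mu .$$

## 2. The linear estimates

**Lemma 1.** *Let $2\le\rho\le r\le\infty$ and $\lambda=\operatorname{Re}z>0$. Then*

$$\|e^{z\Delta}\|_{E'\to E}\lesssim|z|^{-\gamma}, \tag{3}$$

$$\|e^{-zD}\|_{E'\to E}\lesssim|z|^{a-\gamma}\lambda^{-a-\gamma}. \tag{4}$$

*The bound (3) also holds when $\lambda=0$ and $z\ne0$.*

*Proof.* On $\mathbb R^n$, the operator $e^{z\Delta}$ is an $L^2$ contraction whose Gaussian kernel is bounded by $|z|^{-n/2}$. By Riesz–Thorin, its norm from $L^{r'}$ to $L^r$ is at most $|z|^{-n(1/2-1/r)}$. Apply this first in $y$, with exponent $\rho$, and then in $x$. Since $r'\le\rho'\le r$, Minkowski's inequality permits both exchanges of norms in

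$$\begin{aligned}
\|e^{z\Delta}f\|_{L^r_xL^\rho_y}
&\le|z|^{-kb}\|e^{z\Delta_x}f\|_{L^r_xL^{\rho'}_y}
\le|z|^{-kb}\|e^{z\Delta_x}f\|_{L^{\rho'}_yL^r_x}\\
&\le|z|^{-\gamma}\|f\|_{L^{\rho'}_yL^{r'}_x}
\le|z|^{-\gamma}\|f\|_{L^{r'}_xL^{\rho'}_y}.
\end{aligned}$$

This proves (3).

In the subordination integral, replace $\omega$ by $z\omega$ and $\mu$ by $\mu/z$, where $z>0$. The resulting identity extends analytically to $\operatorname{Re}z>0$ and gives

$$e^{-zD}=\frac{\sqrt z}{2\sqrt\pi}\int_0^\infty e^{-z/(4\mu)}\,e^{\mu z\Delta}\,\mu^{-3/2}\,d\mu .$$

Hence, by (3),

$$\|e^{-zD}\|_{E'\to E}\lesssim|z|^{\frac12-\gamma}\int_0^\infty e^{-\lambda/(4\mu)}\mu^{-\frac32-\gamma}\,d\mu=C|z|^{\frac12-\gamma}\lambda^{-\frac12-\gamma}.$$

This is (4) when $a=\frac12$. When $a=b=0$, (4) follows from Plancherel's theorem. Every $(a,b)$ with $0\le b\le a\le\frac12$ lies on a segment from $(0,0)$ to a point $(\frac12,b_0)$ with $0\le b_0\le\frac12$. The exponents in (4) are linear in $(a,b)$, so Riesz–Thorin finishes the proof. ∎

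**Proof of Theorem A.** By density, assume that $\hat f$ has compact support away from the origin. Let $U_\lambda(t)=e^{-zD^\sigma}$ with $z=\lambda-it$. Both bounds in Lemma 1 equal $|z|^{-\beta}\lambda^{\beta-2\gamma/\sigma}$. Since $|z|\ge\max(|t|,\lambda)$ and $\beta\ge2/q$, they imply

$$\|U_\lambda(t)\|_{E'\to E}\lesssim|t|^{-2/q}\lambda^{-2\nu/\sigma}.$$

Now $U_\lambda(t)U_\lambda(\tau)^*=U_{2\lambda}(t-\tau)$. For test functions $G$, Hardy–Littlewood–Sobolev therefore gives

$$\Big\|\int U_\lambda(t)^*G(t)\,dt\Big\|_2^2\lesssim\lambda^{-2\nu/\sigma}\iint\frac{\|G(t)\|_{E'}\|G(\tau)\|_{E'}}{|t-\tau|^{2/q}}\,dt\,d\tau\lesssim\lambda^{-2\nu/\sigma}\|G\|_{L^{q'}E'}^2 .$$

By duality,

$$\|e^{itD^\sigma}e^{-\lambda D^\sigma}f\|_{L^qE}\lesssim\lambda^{-\nu/\sigma}\|f\|_2 . \tag{5}$$

If $\nu=0$, let $\lambda\to0$ and use Fatou's lemma.

Suppose $\nu>0$. Let $\hat f_j$ be the restriction of $\hat f$ to $2^j\le|\xi|<2^{j+1}$. Put $u_j=e^{itD^\sigma}f_j$ and $u=\sum_j u_j$, a finite sum. Applying (5) to $e^{\lambda D^\sigma}f_j$ with $\lambda=2^{-j\sigma}$ yields

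$$\|u_j\|_{L^qE}\lesssim2^{j\nu}\|f_j\|_2=:c_j . \tag{6}$$

Multiply $(1/q,a,b)$ by $1\pm\eta$. For small $\eta>0$ both new triples are admissible, because $1/q<\frac12$, $a<\frac12$, and the other conditions are homogeneous. Their orders are $(1\pm\eta)\nu$. In the corresponding space-time norms, (6) reads $\|u_j\|_\pm\lesssim2^{\pm\eta\nu j}c_j$.

Since $q,r,\rho\ge2$, the triangle and Hölder inequalities give

$$\|u\|_{L^qE}^2=\|u^2\|_{L^{q/2}_tL^{r/2}_xL^{\rho/2}_y}\le2\sum_{j\le l}\|u_j\|_+\|u_l\|_-\lesssim\sum_{j\le l}2^{-\eta\nu(l-j)}c_jc_l\lesssim\sum_jc_j^2 .$$

The last sum is comparable to $\|f\|_{\dot H^\nu}^2$. ∎

Case (S) of Theorem B needs only (3) and the case $\nu=0$ of this proof.

## 3. Proof of Theorem B

### Step 1. One equation and one triple

In case (S), put

$$\mathcal H=L^2,\qquad \varphi=f,\qquad S(t)=e^{it\Delta},\qquad J=-i.$$

In case (W), put $\mathcal H=L^2\times L^2$, $\varphi=(D^{1/2}f,D^{-1/2}g)$, and

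$$S(t)\psi=D^{-1/2}\big(\cos(tD)\psi_1+\sin(tD)\psi_2\big),\qquad J(\psi_1,\psi_2)=(-\psi_2,\psi_1).$$

Then $S(t)JS(\tau)^*=K(t-\tau)$, where $K(t)=-ie^{it\Delta}$ in case (S) and $K(t)=D^{-1}\sin(tD)$ in case (W). Both Duhamel equations read

$$u=\Phi(u):=S\varphi+\mathcal KF(u),\qquad \mathcal KG(t)=\int_0^tK(t-\tau)G(\tau)\,d\tau .$$

Write $\|\cdot\|$ for the norm of $\mathcal H$, and let $M=\|\Lambda^\alpha\varphi\|$.

For $0<\kappa<\alpha$, define

$$r=p+1,\qquad \frac1m=\frac{1-2\kappa/k}{r},\qquad \frac1\rho=\frac1m+\frac\kappa k,\qquad \frac1q=\frac{\gamma-\nu}\sigma .$$

Then $b=(1-2\kappa/k)a\in(0,a)$ and $\gamma=(N-2\kappa)a$. Since $ra=(p-1)/2$,

$$\frac rq=\frac{(N-2\kappa)(p-1)}4\quad\text{in (S)},\qquad \frac rq=\frac{(N-1-2\kappa)(p-1)}2-1\quad\text{in (W)}.$$

By the hypotheses on $p$, each expression is positive at $\kappa=0$ and less than $1$ at $\kappa=\alpha$. By continuity we can fix $\kappa\in(0,\alpha)$ for which it lies in $(0,1)$. Thus $2<r<q<\infty$. Set

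$$\varepsilon=\frac1r-\frac1q>0.$$

The triple is admissible of order $\nu$, since $\beta-2/q$ equals $0$ in (S) and $\varepsilon$ in (W).

For this triple,

$$\|K(t)\|_{E'\to E}\lesssim|t|^{-2/q}. \tag{7}$$

In case (S) this is (3). In case (W), write $K(t)=\int_0^\infty e^{-\lambda D}\sin(tD)\,d\lambda$. By (4), its norm is bounded by a constant times

$$\int_0^\infty|\lambda+it|^{a-\gamma}\lambda^{-a-\gamma}\,d\lambda=C|t|^{1-2\gamma}=C|t|^{-2/q}.$$

The integral converges because $a+\gamma=1-\varepsilon<1$ and $2\gamma=1+2/q>1$.

### Step 2. Existence and uniqueness

On the time interval $[0,T]$, let

$$X=L^r_{t,x}L^\rho_y,\qquad X'=L^{r'}_{t,x}L^{\rho'}_y,\qquad Y=L^r_{t,x}L^m_y .$$

We have

$$\|S\psi\|_X\lesssim T^\varepsilon\|\psi\|,\qquad \|\mathcal KG\|_X\lesssim T^{2\varepsilon}\|G\|_{X'}. \tag{8}$$

The first bound follows from Theorem A and Hölder's inequality in time. The second follows from (7) and Young's inequality, since $\|t^{-2/q}\|_{L^{r/2}(0,T)}=CT^{2\varepsilon}$.

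Our exponents satisfy $1/r'=p/r$ and $1/\rho'=1/\rho+(p-1)/m$. So (1) and Hölder's inequality give the only nonlinear estimate we need:

$$\|F(u)-F(v)\|_{X'}\lesssim(\|u\|_Y+\|v\|_Y)^{p-1}\|u-v\|_X . \tag{9}$$

For $h\in\mathbb R^k$, let $u_h$ be the translate of $u$ by $h$ in $y$, and put $\delta_hu=u_h-u$. We seek the solution among functions whose modulus of continuity in $y$ is dominated by that of the data:

$$B=\big\{u\in X:\ \|u\|_X\le\|\varphi\|,\quad \|\delta_hu\|_X\le\|\delta_h\varphi\|\ \text{ for all }h\in\mathbb R^k\big\}.$$

This set is closed in $X$ and contains $0$. We claim that

$$\|u\|_Y\lesssim M\qquad\text{for }u\in B. \tag{10}$$

Let $A_ju$ be the average of $u_h$ over $|h|\le2^{-j}$. Young's inequality gives $\|A_j\|_{X\to Y}\lesssim2^{j\kappa}$. Plancherel's theorem gives $\|\delta_h\varphi\|\le2|h|^\alpha M$, so $\|(1-A_j)u\|_X\lesssim2^{-j\alpha}M$. The averages commute, and therefore

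$$u=A_0u+\sum_{j\ge0}\big[A_{j+1}(1-A_j)u-A_j(1-A_{j+1})u\big].$$

The $j$th term has $Y$-norm $O(2^{-j(\alpha-\kappa)}M)$. Since $\kappa<\alpha$, (10) follows.

By (8)–(10), we can choose $T=T(M)>0$ so that

$$\|S\psi\|_X\le\tfrac12\|\psi\|,\qquad \|\mathcal KF(u)-\mathcal KF(v)\|_X\le\tfrac12\|u-v\|_X\quad(u,v\in B).$$

Let $u\in B$. Taking $v=0$ gives $\|\Phi(u)\|_X\le\|\varphi\|$. The translate $v=u_h$ also lies in $B$, and $S$, $\mathcal K$ and $F$ commute with translations. Hence

$$\|\delta_h\Phi(u)\|_X\le\tfrac12\|\delta_h\varphi\|+\tfrac12\|\delta_hu\|_X\le\|\delta_h\varphi\|.$$

Thus $\Phi$ is a contraction of $B$ into itself, and it has a fixed point $u$.

Every solution satisfying (2) lies in $X\cap Y$, by Sobolev embedding in $y$ and $q>r$. Suppose two solutions $u,v\in X\cap Y$ agree up to a time $t_0\ge0$. Apply (8) and (9) on $[t_0,t_0+\ell]\cap[0,T]$. They show that $u=v$ there as soon as

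$$C\ell^{2\varepsilon}(\|u\|_Y+\|v\|_Y)^{p-1}<1.$$

This condition does not depend on $t_0$, so finitely many steps give uniqueness on $[0,T]$.

### Step 3. Regularity

It remains to prove (2) for the fixed point. We turn differences into derivatives inside $\mathcal H$, where Plancherel's theorem suffices.

For an interval $I$, the dual of the first bound in (8) is

$$\Big\|\int_IS(\tau)^*G(\tau)\,d\tau\Big\|\lesssim|I|^\varepsilon\|G\|_{L^{r'}(I;E')}, \tag{11}$$

with the integral understood weakly. The identity $\mathcal KG(t)=S(t)J\int_0^tS(\tau)^*G(\tau)\,d\tau$ holds for test functions, and it extends to $G\in X'$ by (8) and (11). So, after modifying $u$ on a null set,

$$u(t)=S(t)w(t),\qquad w(t)=\varphi+J\int_0^tS(\tau)^*F(u(\tau))\,d\tau .$$

Write $w[I]$ for the increment of $w$ over $I$. Let $I_j\subset[0,T]$ be finitely many disjoint intervals of length at most $\ell$. Using (11) and $r'\le2$, and then (9), (10) and $u\in B$, we obtain

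$$\sum_j\|\delta_hw[I_j]\|^2\lesssim\ell^{2\varepsilon}\|F(u_h)-F(u)\|_{X'}^2\lesssim\ell^{2\varepsilon}M^{2p-2}\|\delta_h\varphi\|^2 . \tag{12}$$

Taking $v=0$ in (9) gives the same bound with $\delta_h$ omitted at both ends.

For $\psi\in\mathcal H$, Plancherel's theorem gives the following identities in $[0,\infty]$, where $e_1,\dots,e_k$ is the standard basis of $\mathbb R^k$:

$$\||\nabla_y|^\alpha\psi\|^2=
\begin{cases}
\displaystyle c_{k,\alpha}\int_{\mathbb R^k}\|\delta_h\psi\|^2\,\frac{dh}{|h|^{k+2\alpha}},&\alpha<1,\\[2ex]
\displaystyle\lim_{\theta\to0}\ \theta^{-2}\sum_{i=1}^k\|\delta_{\theta e_i}\psi\|^2,&\alpha=1.
\end{cases}$$

Integrate (12), or pass to the limit in it, accordingly. Adding the bound without $\delta_h$, we find that $W=\Lambda^\alpha w$ satisfies

$$\|W(0)\|=M,\qquad \Big(\sum_j\|W[I_j]\|^2\Big)^{1/2}\lesssim\ell^\varepsilon M^p . \tag{13}$$

With a single interval, (13) says that $W$ is Hölder continuous in $\mathcal H$. The operators $S(t):\mathcal H\to\dot H^\nu$ are uniformly bounded and strongly continuous. Hence $\Lambda^\alpha u=SW\in C([0,T];\dot H^\nu)$.

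Finally, let $(q_1,r_1,\rho_1)$ be any admissible triple of order $\nu$, and put $Z=L^{q_1}([0,T];L^{r_1}_xL^{\rho_1}_y)$. Divide $[0,T)$ into $2^n$ equal intervals $I_0,\dots,I_{2^n-1}$. Let $W_n$ be the step function that agrees with $W$ at the left endpoint of each interval. On $I_j$, the difference $W_n-W_{n-1}$ equals $0$ if $j$ is even and $W[I_{j-1}]$ if $j$ is odd. Apply Theorem A on each interval. Since $q_1\ge2$, (13) gives

$$\|S(W_n-W_{n-1})\|_Z\lesssim\Big(\sum_j\|W[I_j]\|^2\Big)^{1/2}\lesssim2^{-n\varepsilon}T^\varepsilon M^p .$$

Also $\|SW_0\|_Z\lesssim M$, so $SW_n$ converges in $Z$. Its limit is $SW$, because $W_n\to W$ uniformly in $\mathcal H$. Therefore

$$\|\Lambda^\alpha u\|_Z\lesssim M+T^\varepsilon M^p .$$

This proves (2), with the same $T$ for every admissible triple. ∎
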